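\documentclass[11pt]{article}

\usepackage{theorem}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
{\theorembodyfont{\rmfamily} \newtheorem{definition}[theorem]{Definition}}
{\theorembodyfont{\rmfamily} \newtheorem{remark}[theorem]{Remark}}
{\theorembodyfont{\rmfamily} \newtheorem{example}[theorem]{Example}}

\newenvironment{prevproof}[2]{\noindent {\em Proof of
{#1}~\ref{#2}:}}{$\blacksquare$\vskip \belowdisplayskip}

\newcommand{\bids}{\mathbf{b}}
\newcommand{\allocs}{\mathbf{x}}
\newcommand{\prices}{\mathbf{p}}
\newcommand{\tfm}{(\allocs,\prices,q)}
\newcommand{\blocks}{\mathcal{B}}
\newcommand{\class}{\mathcal{V}}
\newcommand{\vbp}{v_{BP}}
\newcommand{\vbphat}{\hat{v}_{BP}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{A One-Transaction Proof of the Impossibility Theorem\\
for Active Block Producers}
\author{Claude}
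\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A block producer is {\em active} if it cares about the contents of its
block as well as the fees that it collects. Bahrani, Garimidi, and
Roughgarden showed that a transaction fee mechanism that is
incentive-compatible both for users and for such a producer can never
charge a fee.

This note gives a simpler proof, in which the producer's value is
raised for a single transaction. The proof needs no estimates of fee
revenue or burning, and no appeal to the Revelation Principle. It
applies to every fixed set of feasible blocks, and it covers the
strong form of the theorem in which producers have only nonnegative
additive valuations.
\end{abstract}

\section{Introduction}

\subsection{Transaction Fees and Active Block Producers}

Space in a blockchain's blocks is scarce, and a {\em transaction fee
mechanism (TFM)} rations it by collecting bids from users and setting
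their payments. The block itself is assembled by a {\em block producer
(BP)}, who is free to ignore the mechanism's advice. A designer
therefore has two parties to satisfy. Each user should have a bid that
is optimal in all circumstances (the DSIC property), and the BP should
want to publish the recommended block (the BPIC property).

If the BP cares only about its net fees, a mechanism can have both
properties and still charge for inclusion~\cite{R21}. But a BP may
also profit from the transactions themselves, for example through the
arbitrage opportunities that they create~\cite{flashboys}. Bahrani,
Garimidi, and Roughgarden~\cite{BGR23} model this by giving the BP a
private valuation for blocks. Their main
theorem~\cite[Theorem~3.1]{BGR23} says that DSIC and BPIC then force
all fees to be zero.

\subsection{Overview of Results}

We give a simpler proof of that theorem (Theorem~\ref{t:main} below).
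Take a transaction~$t$ in the BP's chosen block, and give the BP a
large private bonus for including~$t$. Its choice does not change,
because it was including~$t$ already, and so neither does the fee
for~$t$. But now the BP would include~$t$ even with a bid of~0. By DSIC,
the fee must have been~0.

The argument also handles the variations listed
in~\cite[Remark~3.2]{BGR23}; see Remark~\ref{rem:var}.
Example~\ref{ex:tight} shows that, with additive valuations, the
theorem cannot be extended to blocks that are never recommended or to
arbitrary tie-breaking.

\subsection{Related Work}\label{ss:rw}

\paragraph{The original proof.}
The theorem is from~\cite{BGR23} and reappears in the conference
paper~\cite{BGR24}. Our comparisons and numbering refer to the former,
whose proof is the simplest earlier one that we know of. That proof
first passes to truthful bidding through the Revelation Principle.
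Given the chosen block~$B$, it raises the BP's value for every
transaction of~$B$ by more than $P+Q$, where~$P$ is the sum of all bids
and~$Q$ is the burn for~$B$ once $t$'s bid is dropped to~0, and it
resets all other values to~0. Its key claim is that {\em all} of~$B$'s
transactions survive the drop in $t$'s bid. This is proved by combining
three inequalities, one each for valuations, payments, and burns.

Two ideas in our proof come from~\cite{BGR23}: testing a bid of~0
against a BP with an inflated valuation, and using consistent
tie-breaking to keep the outcome at the original bids fixed. The
intuition that a BP may subsidize a transaction that it values is also
theirs~\cite[Example~2.13]{BGR23}. Our contribution is to eliminate the
key claim and its estimates. Only~$t$ has to survive, so only the value
of~$t$ has to change, and BPIC itself tells us how large a change is
enough. That raising a winner's value preserves an optimal outcome is
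the standard monotonicity property of welfare maximization (see,
e.g.,~\cite{20lectures}).

\paragraph{Other impossibility results for TFMs.}
Chung and Shi~\cite{CS23} and Chung, Roughgarden, and Shi~\cite{CRS24}
prove impossibility results for BPs that care only about fees, under
additional requirements of collusion-resistance. Garimidi, Heimbach,
and Roughgarden~\cite{GHR25} treat protocols with several BPs per
block, and Shi et al.~\cite{otter} prove a zero-fee result for
block builders in automated market makers. These results concern
different models, and we use none of them.

\section{The Model}\label{s:model}

This section recalls the parts of the model of~\cite{BGR23} that the
theorem needs.

\subsection{The Players and Their Objectives}

\paragraph{Users.}
Each user has one transaction~$t$, a private value $v_t \ge 0$ for its
inclusion, and a bid $b_t \ge 0$. Its utility is $v_t$ minus its
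payment if~$t$ is included, and~0 otherwise. We write~$\bids$ for the
vector of all bids and $\bids_{-t}$ for the bids other than~$b_t$.

\paragraph{Block producers.}
A {\em block} is a finite list of distinct transactions. The BP picks
one block from a non-empty, possibly infinite, {\em blockset}~$\blocks$.
It has a private valuation $\vbp:\blocks \to \mathbb{R}$, which is
{\em nonnegative additive} if $\vbp(B) = \sum_{t \in B} \mu_t$ for some
constants $\mu_t \ge 0$. We fix an arbitrary blockset throughout and
omit it from the notation.

\subsection{Transaction Fee Mechanisms}

\begin{definition}[Transaction Fee Mechanism]
A {\em TFM} $\tfm$ consists of three rules. The {\em allocation rule}
recommends a block $\allocs(\bids,\vbp) \in \blocks$. If block~$B$ is
published, the {\em payment rule} has the creator of each $t \in B$ pay
the BP an amount $p_t(B,\bids)$ with
\begin{equation}\label{eq:ir}
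0 \le p_t(B,\bids) \le b_t,
\end{equation}
and the {\em burning rule} has the BP burn an amount
$q(B,\bids) \ge 0$.
\end{definition}

Payments and burns do not take the BP's valuation as an argument.

\begin{definition}[Block Producer Surplus]
The {\em net fees} of a block~$B$ are
$f(B,\bids) := \sum_{t \in B} p_t(B,\bids) - q(B,\bids)$. Its {\em block
producer surplus (BPS)} is $\vbp(B) + f(B,\bids)$.
\end{definition}

\subsection{Incentive-Compatible TFMs}

We state both incentive conditions relative to a class~$\class$ of BP
valuations.

\begin{definition}[Incentive-Compatibility for Block Producers]
A TFM is {\em BPIC on~$\class$} if there is a total order on~$\blocks$
such that, for all bids~$\bids$ and all $\vbp \in \class$, the block
$\allocs(\bids,\vbp)$ maximizes the BPS over~$\blocks$ and is the first
maximizer in that order.
\end{definition}

\begin{definition}[Dominant-Strategy Incentive-Compatibility]
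Let~$\sigma$ be a map from user values to bids. A TFM is {\em DSIC
on~$\class$ with bidding strategy~$\sigma$} if, for all
$\vbp \in \class$, transactions~$t$, values~$v_t$, and
bids~$\bids_{-t}$, the bid~$\sigma(v_t)$ maximizes the utility of $t$'s
creator, given that the BP publishes the recommended block.
\end{definition}

A bid vector is in the {\em range} of~$\sigma$ if each of its entries is
$\sigma(v_t)$ for some $v_t \ge 0$. The definitions in~\cite{BGR23}
impose the two conditions for all blocksets and all valuations, and so
imply them for any particular~$\blocks$ and~$\class$.

\section{The Impossibility Result for DSIC and BPIC Mechanisms}

\subsection{What Needs to Be Proved?}

The statement in~\cite{BGR23} is that the payment rule of a DSIC and
BPIC mechanism vanishes on the range of~$\sigma$. Because the
definitions there quantify over all blocksets, there is a degenerate
way to prove it. With the blockset~$\{B\}$, a user in~$B$ is included
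whatever it bids and pays nothing if it bids~0, so DSIC forbids
charging it.

That shortcut leaves the BP with no choice to make, and it says nothing
about active BPs. The proof in~\cite{BGR23} establishes more. It never
changes the blockset, which may for instance have room for every known
transaction, and it rules out fees in recommended blocks using only
nonnegative additive valuations. We therefore prove the theorem in a
form that includes these strengthenings.

\subsection{DSIC and BPIC Mechanisms Charge Nothing}

\begin{theorem}[Main Impossibility Result of~\cite{BGR23}]\label{t:main}
Fix a blockset~$\blocks$, and let~$\class$ consist either of all BP
valuations or of all nonnegative additive ones. Let $\tfm$ be BPIC
on~$\class$ and DSIC on~$\class$ with bidding strategy~$\sigma$, and
let~$\bids$ be in the range of~$\sigma$.
\begin{itemize}
\item[(a)] If $B = \allocs(\bids,\vbp)$ for some $\vbp \in \class$, then
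$p_t(B,\bids) = 0$ for all $t \in B$.
\item[(b)] If~$\class$ consists of all valuations, then
$p_t(B,\bids) = 0$ for all $B \in \blocks$ and $t \in B$.
\end{itemize}
\end{theorem}

\paragraph{Discussion.}
Part~(b), applied to each blockset, is Theorem~3.1 of~\cite{BGR23} as
stated there. Part~(a) includes the strengthening to nonnegative additive
valuations. In the proof, $\ind{\cdot}$ is~1 if its argument is true
and~0 otherwise.

\vspace{.1in}

\begin{prevproof}{Theorem}{t:main}
For~(a), fix $t \in B$, write $b_t = \sigma(v_t)$, and let
$\bids' = (0,\bids_{-t})$. Let~$\Delta \ge 0$ be the amount by which~$B$
falls short of the maximum BPS under~$\vbp$ and~$\bids'$; the maximum
exists by BPIC. Give the BP a bonus of $\Delta+1$ for including~$t$:
\[
\vbphat(C) := \vbp(C) + (\Delta+1) \cdot \ind{t \in C}
\qquad \text{for all } C \in \blocks.
\]
Then $\vbphat \in \class$, and passing from~$\vbp$ to~$\vbphat$ has the
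following effects.
\begin{itemize}
\item {\em At bids~$\bids$,} the block~$B$ was the first maximizer of the
BPS, and no block gains more than it does. So~$B$ is still a maximizer,
no new maximizer appears, and~$B$ is still recommended.
\item {\em At bids~$\bids'$,} the BPS of~$B$ now exceeds the old maximum,
while blocks without~$t$ gain nothing. So the recommended block
contains~$t$, at price~0 by~\eqref{eq:ir}.
\end{itemize}
Applying DSIC with the valuation~$\vbphat$,
\begin{equation}\label{eq:dsic}
\underbrace{v_t - p_t(B,\bids)}_{\text{utility of bidding } \sigma(v_t)}
\;\ge\;
\underbrace{v_t - 0}_{\text{utility of bidding } 0},
\end{equation}
and so the nonnegative payment $p_t(B,\bids)$ is~0.

Part~(b) follows from~(a), because any given block~$B$ is recommended
under the valuation $\vbp(C) = \ind{C = B} - f(C,\bids)$, which gives~$B$
a BPS of~1 and every other block a BPS of~0.
\end{prevproof}

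\subsection{Variations and Limits}

The proof of Theorem~\ref{t:main} is complete. This section records
what else the argument gives and where it must stop.

\begin{remark}[One Valuable Transaction Suffices]
Suppose that a BPIC mechanism charges a user a positive fee at its
recommended bid when $\vbp \equiv 0$. The valuation~$\vbphat$ above then
values that user's transaction and nothing else. Against this BP, the
user saves its entire fee by bidding~0.
\end{remark}

\begin{remark}[Variations of Theorem~\ref{t:main}]\label{rem:var}
Three variations are stated without proof
in~\cite[Remark~3.2]{BGR23}.
\begin{itemize}

\item[(a)] {\em BPs that value only one block.} Fix any
$B \in \blocks$, any $t \in B$, and any~$\bids$ in the range of~$\sigma$.
Start from $\vbp(C) = \ind{C=B}$, let~$\Delta$ be the larger of $B$'s
shortfalls at~$\bids$ and at~$\bids'$, and attach the bonus $\Delta+1$
to~$B$ alone. Then~$B$ is the unique BPS-maximizer at both bid vectors,
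so~\eqref{eq:dsic} holds and $p_t(B,\bids)=0$. No assumption about
tie-breaking is needed.

\item[(b)] {\em Negative burns.} The proof uses no property of~$q$, so it
applies unchanged to every real-valued burning rule. The lower bound on
burns that is assumed in~\cite{BGR23} need not be imposed.

\item[(c)] {\em Negative bids and payments.} Suppose that there is a
minimum bid $b_{\min} \le 0$, and that an included transaction with this
bid pays exactly~$b_{\min}$. With $b_{\min}$ in place of the bid~0,
inequality~\eqref{eq:dsic} becomes $p_t(B,\bids) \le b_{\min}$. Equality
follows if payments are bounded below by~$b_{\min}$. It also follows if
$b_{\min} = \sigma(w)$ for some value~$w$, since DSIC for a user with
value~$w$ facing~$\vbphat$ gives
$w - b_{\min} \ge w - p_t(B,\bids)$.\footnote{Some such condition is
needed for the equality stated in~\cite{BGR23}. Take $b_{\min}=0$ and a
finite blockset. Let an included transaction pay $-1$ if its bid is
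positive and~0 otherwise, and burn one unit per included zero bid. Then
$f(B,\bids) = -|B|$, so a BPIC allocation rule ignores the bids. The
strategy $\sigma \equiv 1$ is dominant and leads to payments of~$-1$.}

\end{itemize}
\end{remark}

With additive valuations, both the restriction to recommended blocks
and the fixed tie-breaking order are necessary.

\begin{example}[Limits of the Additive Case]\label{ex:tight}
Take two transactions~$y$ and~$z$, and let~$\blocks$ contain all five
lists $()$, $(y)$, $(z)$, $(y,z)$, and $(z,y)$. In the block $(y,z)$,
transaction~$y$ pays $\min\{b_y,1\}$, all of which is burned. Every other
payment and burn is~0. Net fees are then always~0, so $(y,z)$ and $(z,y)$
tie under every additive valuation.

First, recommend the BPS-maximizer that comes first in an order that
puts $(z,y)$ before $(y,z)$. The recommendation ignores the bids and is
never $(y,z)$, so nobody pays. On nonnegative additive valuations this
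TFM is BPIC, and DSIC with truthful bidding, although its payment rule
is not identically zero.

Second, change the recommendation only when $\vbp \equiv 0$, where all
blocks tie: choose $(y,z)$ if $b_y \ge 1$ and $(z)$ otherwise. The
recommended block still maximizes the BPS. Truthful bidding is still
dominant, because in the changed case~$y$ faces a posted price of~1
and~$z$ is always included for free. Yet~$y$ sometimes pays~1.
\end{example}

\section{Future Directions}

The proof of Theorem~\ref{t:main}(a) uses just one property of the
class~$\class$: it is closed under adding a positive bonus for a single
transaction. Any restriction on BP valuations that restores positive
fees must give up this property.

\paragraph{Bounded valuations.}
One natural restriction is a known cap on the value that a BP can
extract from each transaction. Any bonus larger than~$\Delta$ serves in
the proof, so the argument applies as long as the cap leaves room for
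such a bonus. It would be interesting to characterize the fees that
DSIC and BPIC mechanisms can charge when it does not.

\end{document}
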